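\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{ass}{Standing Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\at}{\mathfrak{a}_\theta}
\newcommand{\lu}{\mathfrak{u}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\tl}{\tilde{\lambda}}
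\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title[Global cataclysms and shear coordinates]{Global cataclysms and shear coordinates for Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pfeil constructed cataclysm deformations of $\theta$-Anosov surface group representations for small values of the parameter. We extend them to an explicit convex polyhedron of parameters, and show that they cannot be continued beyond it through Anosov representations. For positive representations, the deformation is Anosov on the whole polyhedron, injective and proper, and the polyhedron is its exact domain of absolute convergence. These results come from a finite-dimensional parametrization of all representations that are Anosov along a geodesic lamination. It holds for every semisimple group, every symmetric set of simple roots and every lamination, and it restricts to shear coordinates on all spaces of positive representations.
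\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented hyperbolic surface with fundamental group $\Gamma$, and let $\lambda$ be a non-empty geodesic lamination on $S$. A \emph{cataclysm} slides the components of $S\setminus\lambda$ past one another, by amounts of either sign that are recorded in a transverse cycle. For maximal $\lambda$, Thurston and Bonahon showed that these deformations identify Teichm\"uller space with an open convex cone with finitely many faces \cite{Thu,Bon}.

Dreyer \cite{Dre} carried the construction over to Borel Anosov representations into $\mathrm{PSL}(n,\R)$. Pfeil \cite{Pfe} treated $\theta$-Anosov representations $\rho\colon\Gamma\to G$, where $G$ is semisimple and $\theta$ is a set of simple roots preserved by the opposition involution $\iota$. The parameter $\eps$ ranges over the finite-dimensional space $\HH=\HH^{\mathrm{Twist}}(\hl;\at)$ of twisted transverse cycles, and the deformation $\Lambda^\eps\rho$ is given by infinite products in $G$. The main theorem of \cite{Pfe} states that $\Lambda^\eps\rho$ exists and is continuous in $\eps$ on some neighborhood of $0$, and is $\theta$-Anosov on a possibly smaller one. In this paper we determine how far the deformation goes.

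The natural setting is the open set $\Hom_\lambda\subset\Hom(\Gamma,G)$ of representations that are \emph{$\theta$-Anosov along $\lambda$}, meaning that the Anosov contraction is required only along the leaves. It contains all $\theta$-Anosov representations. The geodesic flow on the orientation cover $\hl$ has a finite set $\M$ of ergodic probability measures. A representation $\rho\in\Hom_\lambda$ gives each $\mu\in\M$ a \emph{length} $\ell^\rho_\alpha(\mu)>0$ for each $\alpha\in\theta$, which is a Lyapunov exponent. A cycle $\eps$ has an intersection number $\langle\eps,\mu\rangle\in\at$ with $\mu$. We put
\[
\C_\rho=\bigl\{\eps\in\HH \bigm| \ell^\rho_\alpha(\mu)+\alpha(\langle\eps,\mu\rangle)>0\ \text{ for all }\alpha\in\theta,\ \mu\in\M\bigr\}.
\]
This is an open convex polyhedron containing $0$. Our main result is as follows.

\begin{introtheorem}\label{thm:A}
Let $\rho$ be $\theta$-Anosov along $\lambda$, for instance $\theta$-Anosov.
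\begin{enumerate}
\item For every $\eps\in\C_\rho$, the products defining $\Lambda^\eps\rho$ converge absolutely. The map $\eps\mapsto\Lambda^\eps\rho$ is real-analytic on $\C_\rho$ and takes values in $\Hom_\lambda$.
\item If $\eps$ and $\eps+\eps'$ lie in $\C_\rho$, then
\[
\ell_\alpha^{\Lambda^\eps\rho}(\mu)=\ell^\rho_\alpha(\mu)+\alpha(\langle\eps,\mu\rangle)
\quad\text{and}\quad
\Lambda^{\eps'}(\Lambda^\eps\rho)=\Lambda^{\eps+\eps'}\rho .
\]
\item If $\eps_n\in\C_\rho$ tends to a point of $\partial\C_\rho$, then no sequence of conjugates of $\Lambda^{\eps_n}\rho$ accumulates in $\Hom_\lambda$.
\item If $\eps$ is a signed transverse measure, then $\C_\rho+\R\eps=\C_\rho$. Thus $t\mapsto\Lambda^{t\eps}$ is a complete flow on $\Hom_\lambda$.
\end{enumerate}
\end{introtheorem}

By (3), the domain is optimal: a continuous path of cataclysms cannot leave $\C_\rho$ through Anosov representations. One would also like $\Lambda^\eps\rho$ to be Anosov for all $\eps\in\C_\rho$. This is false in general (Example~\ref{ex:barbot}), and we do not describe the Anosov locus inside $\C_\rho$ for arbitrary $\rho$. It is true for the positive representations of Guichard, Labourie and Wienhard \cite{GLW}. These include the Hitchin representations into all split groups and the maximal representations into groups of tube type.

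\begin{introtheorem}\label{thm:B}
Let $G$ be simple with a positive structure relative to $\theta$, let $\rho$ be positive, and let $\lambda$ be arbitrary.
\begin{enumerate}
\item For every $\eps\in\C_\rho$, the representation $\Lambda^\eps\rho$ is positive, and hence $\theta$-Anosov.
\item The map $\C_\rho\to\Hom(\Gamma,G)/G$ is injective. It is proper: if $\eps_n$ leaves every compact subset of $\C_\rho$, then no sequence of conjugates of $\Lambda^{\eps_n}\rho$ accumulates in $\Hom(\Gamma,G)$.
\item The products defining the shearing maps of $\eps\in\HH$ all converge absolutely if and only if $\eps\in\C_\rho$.
\end{enumerate}
\end{introtheorem}

Part (1) combines Theorem~\ref{thm:A} with the theorem of \cite{BGLPW} that positive representations fill connected components. Pfeil found reducible representations into $\mathrm{SL}(n,\R)$ whose cataclysm is not injective. We show that this can only happen if $\iota$ moves a root of $\theta$.

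\begin{introtheorem}\label{thm:C}
Suppose that $\iota$ fixes every root in $\theta$. Then for every $\theta$-Anosov representation $\rho$, the map $\C_\rho\to\Hom(\Gamma,G)/G$ is injective.
\end{introtheorem}

In higher rank, cataclysms account for only some of the directions in $\Hom(\Gamma,G)$. We obtain Theorem~\ref{thm:A} from a parametrization that accounts for all of them. Puncture $S$ once in each spike of $S\setminus\lambda$. A \emph{shear datum} is a flat $G$-bundle on the punctured surface, together with a parallel pair of transverse flags near $\lambda$, such that the monodromy at each puncture lies in the unipotent radical of the appropriate flag (Definition~\ref{def:datum}). Marked shear data form a real-analytic set $\mathcal S$, given by finitely many explicit equations. Each datum has lengths $\ell_\alpha(\mu)\in\R$.

\begin{introtheorem}\label{thm:D}
For all $G$, $\theta$ and $\lambda$, there is a $G$-equivariant homeomorphism
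\[
\mathcal S^+=\{\,\ell_\alpha(\mu)>0\ \text{ for all }\alpha\in\theta,\ \mu\in\M\,\}\subset\mathcal S
\quad\longrightarrow\quad\Hom_\lambda .
\]
It preserves lengths, and it sends real-analytic families to real-analytic families.
\end{introtheorem}

\begin{introtheorem}\label{thm:E}
Let $G$ be simple with a positive structure relative to $\theta$, and let $\lambda$ be maximal. The homeomorphism of Theorem~\ref{thm:D} identifies the positive data in $\mathcal S^+$ (Definition~\ref{def:positive}) with the space of all positive representations.
\end{introtheorem}

\begin{remark}
The closest earlier results concern maximal laminations and $\theta=\Delta$. Bonahon \cite{Bon} parametrized pleated surfaces for $\mathrm{PSL}(2,\mathbb C)$, and Bonahon and Dreyer \cite{BD} parametrized the Hitchin component of $\mathrm{PSL}(n,\R)$. Maloni, Martone, Mazzoli and Zhang \cite{MMMZ} parametrized the representations into $\mathrm{PGL}(d,\mathbb C)$ that are Borel Anosov along $\lambda$ and have flags in general position at each triangle. In those cases, the polyhedron $\C_\rho$ is a slice of their parameter spaces. The length formula for small cataclysms in $\mathrm{PSL}(n,\R)$ is due to Dreyer \cite{Dre}. All these works use an abelian Levi subgroup. Here the group and the lamination are arbitrary, the Levi subgroup need not be abelian, and there is no genericity assumption. For punctured surfaces, positive representations were parametrized in \cite{FG,GRW}. Jung \cite{Jun} studies a different question about Pfeil's cataclysms, namely their continuity as the measured lamination varies.
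\end{remark}

\begin{remark}
Two ideas in our proofs come from earlier work. The first is the slithering map of \cite{BD}, which was extended in \cite{Pfe} and viewed as a flat connection by Bobb and Farre \cite{BF}. The second is the regluing of a flat bundle by unipotent elements along walls. This is the non-abelianization of Gaiotto, Moore and Neitzke \cite{GMN}; see \cite{IM} for reductive groups and discrete systems of walls. For dense systems of walls and rank two local systems it was developed by Fenyes \cite{Fen} and by Horn and M\"oller \cite{HM}. The main theorem of \cite{HM} is an analogue of Theorem~\ref{thm:D} for $\mathrm{SL}(2,\mathbb C)$ and the vertical foliation of a quadratic differential without vertical saddle connections.
\end{remark}

\section{Preliminaries}

\subsection{Parabolic subgroups}

\begin{ass}
The Lie group $G$ is connected, non-compact and semisimple, with finite center. We fix a Cartan subspace $\mathfrak a$, a set $\Delta$ of simple restricted roots, and a non-empty subset $\theta\subset\Delta$ with $\iota(\theta)=\theta$.
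\end{ass}

Put $\at=\bigcap_{\alpha\in\Delta\setminus\theta}\ker\alpha$. Let $P_\theta^\pm=LU^\pm$ be the standard opposite parabolic subgroups, with Levi subgroup $L$ and unipotent radicals $U^\pm=\exp\lu^\pm$. They are the stabilizers of two points $o^\pm$ of the flag manifold $\F=G/P_\theta^+$, and the space of transverse pairs of flags is $G/L$. A representative $w$ of the longest element of the Weyl group exchanges $o^+$ and $o^-$, normalizes $L$, and acts on $\at$ by $-\iota$.

The group $\exp\at$ is central in $L$. The Langlands decomposition gives a homomorphism $\pi\colon L\to\at$ with $\pi(\exp H)=H$ and $\pi(w^{-1}lw)=-\iota\pi(l)$. For $\alpha\in\theta$, let $\lu_\alpha\subset\lu^+$ be the weight space on which $\at$ acts by $\alpha$. These spaces are $L$-invariant and generate the Lie algebra $\lu^+$.

For $x\in\F$, let $U_x=\exp\lu_x$ be the unipotent radical of its stabilizer. It acts simply transitively on the set $\Omega_x$ of flags transverse to $x$. We give $G$ a left-invariant Riemannian distance $d$.

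Principal bundles carry a right $G$-action, and their points are called \emph{frames}. A frame $s$ and a flag $x\in\F$ define a point $sx$ of the associated $\F$-bundle.

\subsection{Geodesic laminations}

We refer to \cite{Bon} for the standard facts used here. Let $\tl$ be the lift of $\lambda$ to the universal cover $\tilde S$. The components of $\tilde S\setminus\tl$ are the \emph{plaques}. The orientation cover $\hl$ is the set of unit vectors tangent to $\lambda$. It carries the geodesic flow $\phi_t$ and the involution $\mathfrak Rv=-v$. Invariant measures of the flow correspond to transverse measures on $\hl$, which span a finite-dimensional space. Distinct ergodic measures are linearly independent, so $\M$ is finite.

The surface $S\setminus\lambda$ has finitely many \emph{spikes}, that is, ends bounded by two asymptotic leaves. Let $N$ be the closed $\delta$-neighborhood of $\lambda$, for small $\delta$. In each spike, $\partial N$ has one corner $p$, called the \emph{tip}. The geodesic ray $W_p\subset N$ that starts at $p$ and bisects the spike is its \emph{wall}. Walls are directed away from their tips. Let $W$ be their union, and for $z\in W$ let $t(z)$ be the length of wall between $z$ and its tip.

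Each component of $N\setminus(\lambda\cup W)$ is a \emph{collar} on one side of a leaf. The orientation cover extends to a double cover $\widehat N\to N$, which also orients the walls. We write $S^\circ$ and $\widehat N^\circ$ for the complements of the tips.

A \emph{box} is a small rectangle $I\times k$ in the interior of $N$, with $k$ a geodesic arc, that meets $\lambda\cup W$ in the product of $I$ with a closed subset of the interior of $k$. Every point of $\lambda\cup W$ other than a tip has arbitrarily small box neighborhoods. An \emph{oriented box} is a box with a lift to $\widehat N$. Its leaves are then oriented, and we order $k$ so that it crosses them from their left to their right. A wall crosses an oriented box either \emph{forward} or \emph{backward}. A \emph{gap} is a component of $k\setminus\lambda$ with both endpoints in $\lambda$.

\begin{lemma}\label{lem:geometry}
In a box, $k\cap\lambda$ has length zero. Each gap contains exactly one point $z$ of $W$ and has length at most $Ce^{-t(z)}$. For every $\nu>0$, we have $\sum_{z\in k\cap W}e^{-\nu t(z)}<\infty$.
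\end{lemma}

\begin{proof}
The first statement is classical. A gap crosses a spike beyond its tip, at an angle bounded away from zero, and the width of a spike at $z$ is $O(e^{-t(z)})$. Finally, there are finitely many walls, and each passage of a wall through the box has length bounded below. So boundedly many $z\in k\cap W$ have $t(z)$ in any given interval of length one.
\end{proof}

\subsection{Infinite products}

Let $Z$ be a countable subset of the interior of a compact interval $k$. A map $f$ from $k\setminus Z$ to a complete Riemannian manifold is \emph{tame} if there are numbers $c_z\geq0$ with $\sum_{z\in Z}c_z<\infty$ and
\[
d(f(y),f(y'))\leq\sum_{y<z<y'}c_z\qquad\text{for all }y<y'.
\]
A tame map is continuous, has relatively compact image, and has one-sided limits $f(z^\pm)$. It is constant on every interval that avoids $Z$. Tameness is preserved by forming pairs and by composing with smooth maps. In a box we always take $Z=k\cap W$.

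\begin{lemma}\label{lem:tame}
\leavevmode
\begin{enumerate}
\item A tame map with $f(z^-)=f(z^+)$ for all $z\in Z$ is constant.
\item Let $u_z\in G$ satisfy $\sum_z d(1,u_z)<\infty$. Then the ordered product $\Phi(y)=\prod_{z<y}u_z$, defined as a limit over finite subsets of $Z$, exists. Up to left multiplication by a constant, it is the unique tame map with $\Phi(z^+)=\Phi(z^-)u_z$ for all $z$. The convergence is uniform in families with a common summable bound for $d(1,u_z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), we have $d(f(y),f(y'))\leq\sum_{z\notin F}c_z$ for every finite set $F\subset Z$.

In (2), left invariance gives $d(1,\prod u_z)\leq\sum d(1,u_z)$ for every finite product. So these products lie in a compact set, and right translations by them are uniformly Lipschitz. Inserting one more factor $u_z$ therefore moves a finite product by at most $C\,d(1,u_z)$. This proves convergence, and the first inequality then shows that $\Phi$ is tame with the stated jumps. If $\Phi'$ is another such map, apply (1) to $\Phi'\Phi^{-1}$.
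\end{proof}

We say that a product \emph{converges absolutely} if $\sum d(1,u_z)<\infty$.

\subsection{Anosov representations along a lamination}

Let $E$ be a flat principal $G$-bundle on a neighborhood of $\lambda$, pulled back to $\hl$. A \emph{flag field} is a continuous section $\xi$ of the associated $\F$-bundle over $\hl$ that is parallel along the flow, and such that $\xi(v)$ is transverse to $\xi(-v)$ for all $v$. A frame $s$ at $v$ is \emph{adapted} if $so^\pm=\xi(\pm v)$. Adapted frames form an $L$-bundle over $\hl$. We give the associated vector bundles continuous norms.

\begin{defi}
The flag field $\xi$ is \emph{contracting} if there are $C,c>0$ such that parallel transport along the flow for time $t\geq0$ has norm at most $Ce^{-ct}$ on the subbundle $\lu_\xi$ of the adjoint bundle. A representation $\rho\colon\Gamma\to G$ is \emph{$\theta$-Anosov along $\lambda$} if its flat bundle has a contracting flag field.
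\end{defi}

With $T^1S$ in place of $\hl$, this is the original definition of an Anosov representation \cite{Lab,GW12}, and $\xi$ is then given by the boundary map. The version for closed subflows is studied by Wang \cite{Wan}. The next lemma is standard, and we include the proof for the sake of its uniform estimates.

\begin{lemma}\label{lem:regular}
Let $\rho\in\Hom_\lambda$.
\begin{enumerate}
\item The contracting flag field $\xi$ is unique.
\item It is H\"older continuous, and it takes the same value on forward asymptotic leaves of $\tl$.
\item The set $\Hom_\lambda$ is open, and $\xi$ depends continuously on $\rho$. The contraction constants and the H\"older constants can be chosen locally uniformly in $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the universal cover, $\xi$ is an equivariant map to $\F$. Choose continuous equivariant families of norms $\|\cdot\|_v$ on $\mathfrak g$ and of Riemannian metrics $d_v$ on $\F$, indexed by $v\in T^1\tilde S$. Every flag transverse to $\xi(-v)$ equals $\exp(X)\xi(v)$ for a unique $X\in\lu_{\xi(-v)}$. Contraction along the reversed leaf gives
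\[
\|X\|_v\leq Ce^{-ct}\|X\|_{\phi_tv}\qquad(t\geq0).
\]
The set $\Omega_{\xi(-v)}$ has full measure. By cocompactness, the normalized volume of $d_{\phi_tv}$ therefore tends to the Dirac mass at $\xi(v)$ as $t\to\infty$. This proves (1).

The same inequality gives $r,C'>0$ such that
\begin{equation}\label{eq:contract}
d_{\phi_tv}(x,\xi(v))\leq r\quad\Longrightarrow\quad d_v(x,\xi(v))\leq C'e^{-ct}\,d_{\phi_tv}(x,\xi(v)).
\end{equation}
By uniform continuity, there is $r'>0$ such that the hypothesis holds for $x=\xi(v')$ whenever $d(\phi_tv,\phi_tv')\leq r'$. For $v'$ close to $v$, we can thus take $t=-\log d(v,v')-O(1)$. For forward asymptotic leaves, we can take $t$ arbitrarily large after sliding $v'$ along its leaf. This proves (2).

For (3), identify the bundles of nearby representations with that of $\rho$, so that parallel transport varies continuously. For large $T$, transport from $\phi_Tv$ to $v$ contracts a small ball about $\xi(\phi_Tv)$ uniformly into the ball of the same radius about $\xi(v)$. This persists for nearby representations. The contraction mapping principle gives an invariant continuous section uniformly close to $\xi$, and its uniqueness makes it invariant under the whole flow. Transversality and the contraction estimates persist with locally uniform constants, and so does the proof of (2).
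\end{proof}

By (2), we may view $\xi$ as an equivariant map from the set $\partial\tl$ of endpoints of leaves to $\F$.

For any flag field and $\alpha\in\theta$, let $\tau^\alpha_t(v)$ be parallel transport from $v$ to $\phi_tv$ in the bundle with fiber $\lu_\alpha$ associated with the adapted frames. The \emph{length} of $\mu\in\M$ is
\[
\ell_\alpha(\mu)=-\lim_{t\to\infty}\frac1t\int\log\|\tau_t^\alpha(v)\|\,d\mu(v).
\]

\begin{lemma}\label{lem:length}
A flag field is contracting if and only if $\ell_\alpha(\mu)>0$ for all $\alpha\in\theta$ and $\mu\in\M$.
\end{lemma}

\begin{proof}
For a continuous subadditive cocycle $F_t$ over a flow on a compact metric space, $\lim\frac1t\max F_t$ is the supremum of $\lim\frac1t\int F_t\,d\mu$ over all ergodic probability measures \cite{Sch}. Since $\M$ is finite, the stated inequalities are equivalent to uniform contraction of the bundles with fibers $\lu_\alpha$. Iterated brackets give a parallel surjection from a finite sum of tensor products of these bundles onto $\lu_\xi$. So their contraction is equivalent to that of $\lu_\xi$.
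\end{proof}

\section{Shear data}

\subsection{The parameter space}

\begin{defi}\label{def:datum}
A \emph{shear datum} consists of a flat principal $G$-bundle $D$ on $S^\circ$ and a parallel section $\eta$ of the associated $\F$-bundle over $\widehat N^\circ$, subject to two conditions.
\begin{enumerate}
\item The flags $\eta(x)$ and $\eta(\mathfrak Rx)$ are transverse for all $x$.
\item The monodromy around a tip $p$, based at a nearby point of $W_p$, lies in $U_{\eta(x)}$. Here $x$ is the lift of the base point given by the direction of the wall.
\end{enumerate}
The datum is \emph{contracting} if the flag field $\eta|_{\hl}$ is. A \emph{marking} is a frame over a fixed base point in $S\setminus N$.
\end{defi}

Choose a point of $\hl$ over each of the $n$ components of $N$, and a path in $S^\circ$ from its projection to the base point. A marked datum is then a point of $\Hom(\pi_1S^\circ,G)\times(G/L)^n$ that satisfies (2), and such that each loop in a component of $N$ fixes or exchanges the corresponding two flags, according as it preserves or reverses the orientation of the leaves. These finitely many equations define the real-analytic set $\mathcal S$. By Lemma~\ref{lem:length}, the contracting data form the subset $\mathcal S^+$ of Theorem~\ref{thm:D}.

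\begin{ex}
Let $\lambda$ be maximal. A datum amounts to a flat bundle on $N$ with structure group $L\cup wL$ that induces the orientation cover, together with three unipotent elements for each triangle. There is one equation in $G$ for each triangle, which says that the bundle extends over its central disc. The expected dimension modulo $G$ is
\[
3|\chi(S)|\dim L+2|\chi(S)|(3\dim U^+-\dim G)=|\chi(S)|\dim G .
\]
\end{ex}

Consider an oriented box with an adapted flat section $s$ of $D$, and let $z\in k\cap W_p$. A thin disc around the segment $[p,z]\subset W_p$ remains simply connected when it is slit along the wall. So $D$ has a flat section $e$ on the slit disc. Near $z$, write $s=em_-$ on the left of the wall and $s=em_+$ on its right. The \emph{jump} at $z$ is
\[
u_z=m_-^{-1}m_+ .
\]
It is the monodromy around $p$, transported along the wall and read in the frame $s$. Hence $u_z\in U^+$ for a forward wall and $u_z\in U^-$ for a backward wall.

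The segment $[p,z]$ is homotopic in $N$ to a leaf segment of length $t(z)+O(1)$, up to short paths at its ends. So for a contracting datum,
\begin{equation}\label{eq:jump}
\|\log u_z\|\leq Ce^{-ct(z)} .
\end{equation}
By Lemma~\ref{lem:geometry}, the product of the jumps along $k$ converges absolutely.

\begin{defi}\label{def:realization}
A \emph{realization} of a shear datum is a flat bundle $E$ on $S$, together with a fiberwise $G$-equivariant bijection $J\colon D\to E$ over $S\setminus W$, such that:
\begin{enumerate}
\item $J$ is parallel on $S\setminus(\lambda\cup W)$;
\item if $s$ and $e$ are flat sections of $D$ and $E$ on a box, then $J(s)=e\Phi$, where $\Phi$ depends only on the coordinate in $k$ and is tame.
\end{enumerate}
\end{defi}

The bundle $E$ is trivial on the whole thin disc around $[p,z]$. So in every realization, for adapted $s$,
\begin{equation}\label{eq:Phi}
\Phi(z^+)=\Phi(z^-)\,u_z .
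\end{equation}
Moreover, $J$ is continuous over $\lambda$ and commutes with parallel transport along the leaves. Therefore $J\eta$ is a flag field for $E$ with the same lengths as $\eta$, and one is contracting if and only if the other is.

\subsection{From data to representations}

\begin{prop}\label{prop:realize}
A contracting datum has a realization, which is unique up to isomorphism. Its holonomy is $\theta$-Anosov along $\lambda$.
\end{prop}

\begin{proof}
Over $S\setminus W$, let $E=D$ as a set and let $J$ be the identity. We cover $S$ by three kinds of open sets, and choose a section on each of them away from $W$.
\begin{itemize}
\item On a disc disjoint from $\lambda\cup W$, take a flat section of $D$.
\item On a small disc around a tip, take a flat section of $D$ on the slit disc.
\item On the interior of an oriented box, take $s\Phi^{-1}$, where $s$ is an adapted flat section and $\Phi(y)=\prod_{z<y}u_z$.
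\end{itemize}
Restricting to a smaller box changes $\Phi$ by a constant on the left. Replacing $s$ by $sl$ with $l\in L$ conjugates all jumps by $l$, and replaces $s\Phi^{-1}$ by $s\Phi^{-1}l$. Reversing the orientation of the box and replacing $s$ by $sw$ reverses the order of the jumps and replaces each $u_z$ by $w^{-1}u_z^{-1}w$. This again changes the section by a constant on the right. Near a tip, the second and third kinds of section differ by a constant, by the definition of $u_z$.

So all transition functions extend across $W$ to locally constant functions. They satisfy the cocycle condition, because $S\setminus W$ is dense. They define a flat bundle $E$ on $S$ in which the chosen sections are flat. This is a realization, and $J\eta$ is a contracting flag field.

Let $(E',J')$ be another realization. By \eqref{eq:Phi} and Lemma~\ref{lem:tame}, the map $J'J^{-1}$ is constant in flat trivializations on each box. It is also constant on the other two kinds of open sets. So it extends to an isomorphism $E\to E'$.
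\end{proof}

\subsection{From representations to data}

\begin{prop}\label{prop:slither}
The flat bundle $E$ of a representation in $\Hom_\lambda$ realizes a contracting datum, which is unique up to isomorphism.
\end{prop}

\begin{proof}
Extend $\xi$ to the collars by parallel transport from their leaves. In an oriented box with a flat section $e$ of $E$, the pair of flags is then a map $f\colon k\setminus W\to G/L$. It is constant on each half of a gap.

We claim that $f$ is tame. On $k\cap\lambda$ it is H\"older continuous with some exponent $\nu\leq1$, because the direction of a leaf is a Lipschitz function of the point. For $y<y'$ in $k\cap\lambda$, the length of $[y,y']$ is the sum of the lengths of the gaps in it. Lemma~\ref{lem:geometry} gives
\[
d(f(y),f(y'))\leq C\Bigl(\sum_{y<z<y'}e^{-t(z)}\Bigr)^{\nu}\leq C\sum_{y<z<y'}e^{-\nu t(z)},
\]
and the last series converges. At most two points of $k\cap W$ lie outside the gaps, so the claim follows.

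By Lemma~\ref{lem:regular}(2), the pairs $f(z^-)$ and $f(z^+)$ share the flag $x$ toward which the wall points. Let $\Sigma_z$ be the unique element of $U_x$ that takes $f(z^-)$ to $f(z^+)$. Then $d(1,\Sigma_z)\leq C\,d(f(z^-),f(z^+))$, which is summable. Lemma~\ref{lem:tame}(2), applied to the inverses, gives a tame map $\Psi$ with $\Psi(z^+)=\Sigma_z\Psi(z^-)$. The tame map $\Psi^{-1}f$ has no jumps, so it is a constant $mL$.

Thus $\Phi=\Psi m$ is a tame lift of $f$ to $G$, and $\Phi(z^-)^{-1}\Phi(z^+)$ lies in $U^+$ for forward walls and in $U^-$ for backward walls. Any lift with these properties satisfies $\Phi(z^+)=\Sigma_z\Phi(z^-)$. By Lemma~\ref{lem:tame}, it is therefore unique up to right multiplication by a constant in $L$. For the opposite orientation of the box, $\Phi w$ is such a lift.

Now let $D=E$ as a set over $S\setminus W$. Choose the sections $e\Phi$ on boxes, and flat sections of $E$ on discs disjoint from $\lambda\cup W$. These open sets cover $S^\circ$. By the uniqueness just proved, the transition functions extend across $W$ to locally constant functions, so they define a flat bundle $D$ on $S^\circ$. In the frames $e\Phi$, the pair of flags is constantly $(o^+,o^-)$. So $\xi$ extends to a parallel section $\eta$ over $\widehat N^\circ$. The jumps of $D$ are the elements $\Phi(z^-)^{-1}\Phi(z^+)$, which gives condition (2) of Definition~\ref{def:datum}. Hence $(D,\eta)$ is a datum realized by $E$, and it is contracting because $\xi$ is.

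Suppose that $E$ realizes another contracting datum $(D',\eta')$ through $J'$. Then $J'\eta'=\xi$ on $\hl$ by Lemma~\ref{lem:regular}(1), and hence also on the collars. By \eqref{eq:Phi}, the adapted flat sections of $D'$ give lifts of $f$ of the kind characterized above. So $J'$ extends to an isomorphism from $(D',\eta')$ to $(D,\eta)$.
\end{proof}

\subsection{The parametrization}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
A marking of $D$ is the same as a marking of its realization. So Propositions~\ref{prop:realize} and~\ref{prop:slither} give a $G$-equivariant bijection $\mathcal S^+\to\Hom_\lambda$ that preserves lengths.

Represent a loop in $S^\circ$ by finitely many arcs, each of which is either disjoint from $\lambda\cup W$ or the transversal $k$ of a box. The holonomy of $E$ along it is obtained from that of $D$ by inserting finitely many products of jumps. Conversely, the holonomy of $D$ is obtained from that of $E$ by inserting finitely many products of elements $\Sigma_z$. It remains to control these products.

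Cover $\hl$ by finitely many oriented boxes. Near a given contracting datum, choose adapted flat sections on them that depend analytically on the datum. Their transition maps are finitely many elements of $L$. Up to a fixed change of frame, each $\log u_z$ is obtained from the logarithm of a monodromy at a tip by applying the word in these elements that is read along a leaf bounding the spike.

Contraction is equivalent to the existence of a $T$ such that all words read along leaf segments of length $T$ have norm less than $1/2$ on $\lu^+$. Only finitely many words need to be considered. So this condition is open, and \eqref{eq:jump} holds with locally uniform constants. The same is true after small complex perturbations of the finitely many matrices and vectors involved.

By Lemma~\ref{lem:tame}, the products of jumps depend continuously on the datum. For a real-analytic family, their images under $\Ad$ converge uniformly on a complex neighborhood, so they are analytic. Since $\Ad$ is a covering onto its image, the products themselves are analytic.

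In the other direction, Lemma~\ref{lem:regular}(3) shows that each $\Sigma_z$ depends continuously on $\rho$, and that $d(1,\Sigma_z)\leq Ce^{-\nu t(z)}$ with locally uniform constants. So the products of the $\Sigma_z$ are continuous in $\rho$. The flags at the chosen points of $\hl$ are continuous as well. Hence the inverse map is continuous.
\end{proof}

\section{Cataclysm deformations}

\subsection{Transverse twisted cycles}\label{sec:cycles}

As in \cite{Pfe}, an element $\eps\in\HH$ assigns to each pair of plaques a value $\eps(P,Q)\in\at$. This assignment is $\Gamma$-invariant, satisfies $\eps(P,P)=0$ and $\eps(Q,P)=\iota\,\eps(P,Q)$, and satisfies $\eps(P,Q)=\eps(P,R)+\eps(R,Q)$ whenever $R$ separates $P$ from $Q$.

A \emph{primitive} of $\eps$ on an oriented box $B$ is a locally constant function $h\colon B\setminus\lambda\to\at$ with $h(R')-h(R)=\eps(R,R')$ whenever the plaque $R$ precedes $R'$ along a lift of $k$. It is unique up to a constant. For the opposite orientation, $-\iota h$ is a primitive.

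Cover $\hl$ by the interiors of finitely many oriented boxes $B_i$, with primitives $h_i$, and choose a subordinate smooth partition of unity $(\beta_i)$ near $\hl$. Each difference $h_i-h_j$ extends to a locally constant function on $B_i\cap B_j$. Put
\[
f_i=\sum_j\beta_j\,(h_i-h_j).
\]
These functions are smooth and satisfy $f_i-f_j=h_i-h_j$. So the forms $df_i$ define a closed $\at$-valued form $\omega_\eps$ near $\hl$, which is well defined up to an exact form. The \emph{intersection number} with $\mu\in\M$ is
\[
\langle\eps,\mu\rangle=\int_{\hl}\omega_\eps(\dot\phi)\,d\mu ,
\]
where $\dot\phi$ generates the flow. It is linear in $\eps$. Up to normalization, it is Thurston's intersection pairing \cite{Bon}.

\subsection{Twisting a datum}

Let $(D,\eta)$ be a datum and let $\eps\in\HH$. We define a flat bundle $D^\eps$ that equals $D$ over $S^\circ\setminus\lambda$. On an oriented box with an adapted flat section $s$ of $D$ and a primitive $h$, we declare
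\[
s^\eps=s\exp(-h)
\]
to be flat. This is consistent with changes of $s$ and $h$, because $\exp\at$ is central in $L$. It is consistent with reversing the orientation, because $sw\exp(\iota h)=s\exp(-h)w$.

The frames $s^\eps$ are adapted, so $\eta$ extends to a parallel section for $D^\eps$. The monodromies at the tips are unchanged. Hence $D^\eps$ is a shear datum, with the same marking as $D$. Clearly $(D^\eps)^{\eps'}=D^{\eps+\eps'}$. The holonomy of $D^\eps$ along a loop is obtained from that of $D$ by inserting finitely many exponentials of values of $\pm\eps$. So $\eps\mapsto D^\eps$ is a real-analytic map $\HH\to\mathcal S$.

\begin{lemma}\label{lem:variation}
We have $\ell_\alpha^{D^\eps}(\mu)=\ell_\alpha^D(\mu)+\alpha(\langle\eps,\mu\rangle)$.
\end{lemma}

\begin{proof}
Choose adapted flat sections $s_i$ on the boxes $B_i$. Since $f_i-f_j=h_i-h_j$, the maps $s_i^\eps\mapsto s_i\exp(-f_i)$ define a continuous isomorphism between the two bundles of adapted frames over $\hl$. In the bundle with fiber $\lu_\alpha$, it takes a $D^\eps$-parallel section to $e^{-\alpha(f_i)}$ times a $D$-parallel section. So transport along an orbit segment is multiplied by $\exp(-\alpha(\int\omega_\eps))$, where the integral is over that segment. Take logarithms and integrate against $\mu$.
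\end{proof}

If $D$ is the datum of $\rho\in\Hom_\lambda$, it follows that $D^\eps$ is contracting exactly when $\eps\in\C_\rho$. We now show that its realization is Pfeil's cataclysm.

\subsection{Shearing maps}

We recall the definitions from \cite{Pfe}, which make sense for all $\rho\in\Hom_\lambda$. For an oriented leaf $g$ of $\tl$ and $H\in\at$, the \emph{stretching map} is $T^H_g=m\exp(H)m^{-1}$, where $m$ is any element with $mo^\pm=\xi(g^\pm)$.

Let $\tilde k$ be a geodesic arc from a plaque $P$ to another plaque $Q$. Orient the leaves it meets so that it crosses them from left to right. Let $g_R^0$ and $g_R^1$ be the leaves through which $\tilde k$ enters and leaves a plaque $R$. The \emph{shearing map} is
\begin{equation}\label{eq:shear}
\varphi^\eps_{PQ}=\Bigl(\prod_R T_{g_R^0}^{\eps(P,R)}\,T_{g_R^1}^{-\eps(P,R)}\Bigr)\,T_{g_Q^0}^{\eps(P,Q)},
\end{equation}
where $R$ runs in order through the plaques between $P$ and $Q$. We put $\varphi^\eps_{PP}=1$. For a fixed reference plaque $P$, the \emph{cataclysm} is
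\[
\Lambda^\eps\rho(\gamma)=\varphi^\eps_{P(\gamma P)}\,\rho(\gamma).
\]
We take the base point of $\tilde S$ in $P$.

\begin{prop}\label{prop:cataclysm}
Let $D$ be the marked datum of $\rho\in\Hom_\lambda$, and let $\eps\in\C_\rho$. Then the products \eqref{eq:shear} converge absolutely, and $\Lambda^\eps\rho$ is the holonomy of the realization of $D^\eps$. Its flag field is $\xi^\eps(x)=\varphi^\eps_{PQ}\,\xi(x)$ at every endpoint $x$ of a side of $Q$.
\end{prop}

\begin{proof}
Let $(E,J)$ and $(E^\eps,J^\eps)$ realize $D$ and $D^\eps$, and let $\rho^\eps$ be the holonomy of $E^\eps$. The map $j=J^\eps J^{-1}$ is parallel on $S\setminus(\lambda\cup W)$. It extends to a parallel isomorphism over $S\setminus\lambda$, because $D$ and $D^\eps$ agree on the thin discs around segments of walls.

Let $e$ and $e^\eps$ be the flat sections over $\tilde S$ given by the markings. On a plaque $R$ we have $j(e)=e^\eps\varphi_R$ for some $\varphi_R\in G$, and $\varphi_P=1$. Equivariance of $j$ gives $\varphi_{\gamma R}\,\rho(\gamma)=\rho^\eps(\gamma)\varphi_R$. In particular, $\rho^\eps(\gamma)=\varphi_{\gamma P}\,\rho(\gamma)$. Since $j$ matches the flags on the collars, $\xi^\eps=\varphi_R\xi$ at the endpoints of the sides of $R$. It remains to identify $\varphi_Q$ with \eqref{eq:shear}.

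In an oriented box in $\tilde S$, write $J(s)=e\Phi$ and $J^\eps(s^\eps)=e^\eps\Phi^\eps$. On a plaque $R$, we get
\begin{equation}\label{eq:compare}
\Phi^\eps=\varphi_R\,\Phi\exp(-h(R)).
\end{equation}
By tameness, this also holds on the sides of $R$ that cross the box.

Cover $\tilde k\cap\tl$ by finitely many boxes whose transversals are disjoint subarcs of $\tilde k$, and use the primitive $h=\eps(P,\cdot)$ in all of them. The map $\psi=\Phi^\eps\Phi^{-1}$ is tame in each box. By \eqref{eq:compare}, its value on a side $g$ of $R$ is
\[
\psi(g)=\varphi_R\,T_g^{-\eps(P,R)} .
\]
So $\psi(g_R^0)^{-1}\psi(g_R^1)$ is the factor of $R$ in \eqref{eq:shear}. All but finitely many of these factors are jumps of $\psi$ inside a box. They are therefore summable, and Lemma~\ref{lem:tame}(2) shows that their ordered product is $\psi(g_P^1)^{-1}\psi(g_Q^0)$. Since $\psi(g_P^1)=1$ and $\varphi_Q=\psi(g_Q^0)\,T_{g_Q^0}^{\eps(P,Q)}$, we conclude that $\varphi_Q=\varphi^\eps_{PQ}$.
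\end{proof}

\subsection{The maximal domain}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (1) follows from Proposition~\ref{prop:cataclysm}, Theorem~\ref{thm:D} and the analyticity of $\eps\mapsto D^\eps$. Part (2) follows from Lemma~\ref{lem:variation} and the identity $(D^\eps)^{\eps'}=D^{\eps+\eps'}$.

In (3), one of the lengths of $\Lambda^{\eps_n}\rho$ tends to $0$. Lengths are invariant under conjugation. By Lemma~\ref{lem:regular}(3), they are bounded below by a positive constant near each point of $\Hom_\lambda$. This proves (3).

In (4), the primitives $h_i$ are bounded. The functions $h_i-f_i$ agree on overlaps, so they define a bounded function on a neighborhood of $\hl$ with $\hl$ removed. Its differential is $-\omega_\eps$. Hence the integral of $\omega_\eps$ is uniformly bounded over all paths in this set. Every leaf segment is a limit of such paths, so the integrals of $\omega_\eps$ over orbit segments are uniformly bounded. It follows that $\langle\eps,\mu\rangle=0$ for all $\mu\in\M$.
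\end{proof}

The following deformations, due to Barbot \cite{Bar} and identified as cataclysms in \cite{Pfe}, show that $\Hom_\lambda$ cannot be replaced by the set of Anosov representations in Theorem~\ref{thm:A}(1).

\begin{ex}\label{ex:barbot}
Let $\rho_0\colon\Gamma\to\mathrm{SL}(2,\R)$ be Fuchsian, and let $\rho\colon\Gamma\to\mathrm{SL}(3,\R)$ act by $\rho_0$ on the first and third coordinates. It is $\Delta$-Anosov. Let $\lambda$ be a non-separating simple closed geodesic, so that $\C_\rho=\HH$ by Theorem~\ref{thm:A}(4). Put $H=\mathrm{diag}(1,-2,1)$. Let $\eps$ take the value $H$ when $\lambda$ is crossed in one direction, and $\iota H=-H$ in the other.

All the maps $T_g^{tH}$ equal $\exp(tH)$. Choose $\gamma$ with $\eps(P,\gamma P)=H$, and let $e^{\pm a}$ be the moduli of the eigenvalues of $\rho_0(\gamma)$. The eigenvalues of $\Lambda^{t\eps}\rho(\gamma)$ have moduli $e^{t+a}$, $e^{-2t}$ and $e^{t-a}$. Two of these agree for $t=a/3$, so $\Lambda^{t\eps}\rho$ is then not $\Delta$-Anosov.
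\end{ex}

\section{Positive representations}

\subsection{Diamonds}\label{sec:diamonds}

In this section $G$ is simple and has a positive structure relative to $\theta$. We use the following facts from \cite{GW25,GLW}.

For transverse flags $a$ and $b$, certain components of $\Omega_a\cap\Omega_b$ are called \emph{diamonds} with extremities $a$ and $b$. The family of diamonds is $G$-invariant. Each diamond has the form
\[
V=U_a^{>0}\,b=U_b^{>0}\,a ,
\]
where $U_a^{>0}\subset U_a$ and $U_b^{>0}\subset U_b$ are connected open semigroups, determined by $V$, whose closures contain $1$. The \emph{opposite} diamond is $V^*=(U_a^{>0})^{-1}b=(U_b^{>0})^{-1}a$.

A tuple of flags is \emph{positive} if it has the form $(a,b,u_1b,u_1u_2b,\dots)$ with all $u_i\in U_a^{>0}$, for some diamond $U_a^{>0}b$. Positive tuples are pairwise transverse. Positivity is preserved by $G$, by dihedral permutations and by passing to subtuples. In particular, $(y,a,x,b)$ is positive for $x\in V$ and $y\in V^*$.

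A representation is \emph{positive} if there is an equivariant map from a non-empty invariant subset of $\partial_\infty\tilde S$ to $\F$ that takes cyclically ordered tuples to positive tuples. Positive representations are $\theta$-Anosov, and their boundary maps are positive on the whole circle \cite{GLW}. They form a union of connected components of $\Hom(\Gamma,G)$ \cite{BGLPW}.

A diamond $U_a^{>0}b$ defines two transitive relations on $\Omega_a$. We write $ub<u'b$ if $u^{-1}u'\in U_a^{>0}$, and $ub\leq u'b$ if $u^{-1}u'$ lies in the closure of $U_a^{>0}$. The relation $<$ is open and closed in the set of transverse pairs in $\Omega_a$, and $\leq$ is its closure. Since the semigroup is open, $x\leq y<y'\leq x'$ implies $x<x'$. If $x_1<\dots<x_n$, then $(a,x_1,\dots,x_n)$ is positive.

\begin{defi}\label{def:positive}
A shear datum is \emph{positive} if there is a parallel family of diamonds $V(x)$ over $\widehat N^\circ$, with extremities $\eta(x)$ and $\eta(\mathfrak Rx)$, such that $V(\mathfrak Rx)=V(x)^*$ and the following holds. If $s$ is an adapted flat section on an oriented box and $z$ lies on a forward wall, then $su_zo^-\in V$.
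\end{defi}

It suffices to check the last condition at one point of each wall. Suppose that the diamond is $U^+_{>0}o^-=U^-_{>0}o^+$ in the frame $s$. The condition then says that $u_z\in U^+_{>0}$ for forward walls. Applying it to the opposite orientation gives $u_z\in U^-_{>0}$ for backward walls.

\subsection{Shear coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Suppose first that $\rho$ is positive, with boundary map $\zeta$. For an oriented leaf $g$, let $V(g)$ be the diamond with extremities $\zeta(g^\pm)$ that contains the image of the open boundary arc on the right of $g$. The image of the left arc lies in $V(g)^*$. In an oriented box, the diamond $\Phi(g)^{-1}V(g)$ is a locally constant function of $g\in k\cap\lambda$, because $\Phi$ and $\zeta$ are continuous.

Consider a gap between leaves $g^0$ and $g^1$ that contains a point $z$ of a forward wall. In the frame $\Phi(z^-)$, write $V(g^0)=U^+_{>0}o^-$. The backward endpoint of $g^1$ lies on the right of $g^0$, and its flag is $u_zo^-$. So $u_z\in U^+_{>0}$. By positivity of quadruples, the arc on the right of $g^1$ is mapped into $u_zU^+_{>0}o^-$. Hence $\Phi(g)^{-1}V(g)$ takes the same value on $g^0$ and $g^1$. Backward walls are treated by reversing the orientation. A locally constant function on $k\cap\lambda$ that agrees at the two ends of every gap is constant. So the diamonds extend to a parallel family for $D$, and the datum is positive.

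Conversely, let $\rho$ be the holonomy of the realization of a positive contracting datum. The datum gives a diamond $V(g)\subset\F$ for each oriented leaf $g$ of $\tl$. Let $I(g)$ be the closed boundary arc on the right of $g$, ordered from $g^-$ to $g^+$.

Fix an oriented leaf $g_0$. After conjugating, we may assume that $\xi(g_0^\pm)=o^\pm$. Write $V=V(g_0)=U^+_{>0}o^-=U^-_{>0}o^+$. We consider the leaves $g$ with $I(g)\subset I(g_0)$. We will show that $\xi$ is positive on $I(g_0)\cap\partial\tl$.

\emph{Step 1: nesting.} Let $\mathcal G$ be the closure of the semigroup generated by $U^+_{>0}$ and $U^-_{>0}$. It is connected and contains $1$. The generators satisfy
\begin{equation}\label{eq:nest}
mV\subset V\quad\text{and}\quad m^{-1}V^*\subset V^* .
\end{equation}
These conditions are closed. Indeed, if $m_n\to m$ and $x\in V$, then $m_n^{-1}mx\in V$ for large $n$, so $mx\in m_nV\subset V$; the argument for $V^*$ is the same. Thus \eqref{eq:nest} holds for all $m\in\mathcal G$.

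Say that $m\in G$ \emph{represents} $g$ if $mo^\pm=\xi(g^\pm)$ and $mV=V(g)$. We claim that if $m$ represents $g$ and $I(g')\subset I(g)$, then some element of $m\mathcal G$ represents $g'$. If $g$ and $g'$ cross a common box, this follows from \eqref{eq:Phi}, because all the jumps lie in $U^\pm_{>0}$. In general, cover the intersection of $\tl$ with a geodesic arc from $g$ to $g'$ by finitely many boxes. Only finitely many plaques remain to be crossed. Since $\lambda$ is maximal, each of them is entered and left through two asymptotic sides, and these cross a common box far out in their spike. The claim follows.

In particular, every leaf under consideration is represented by an element of $\mathcal G$, and $I(g')\subset I(g)$ implies $V(g')\subset V(g)$.

\emph{Step 2: an order.} Choose $a\in V^*$ and $x_0\in V$. The quadruple $(a,o^-,x_0,o^+)$ is positive, so there is a relation $<$ on $\Omega_a$ as in Subsection~\ref{sec:diamonds} with $o^-<x_0<o^+$. For $m\in\mathcal G$ and $x\in V$, the flags $a$, $mo^-$, $mx$ and $mo^+$ are pairwise transverse, because $m^{-1}a\in V^*$. Since $\mathcal G\times V$ is connected, we get $mo^-<mx<mo^+$ for all such $m$ and $x$. Therefore
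\[
\xi(g^-)<x<\xi(g^+)\qquad\text{for all }x\in V(g).
\]
A point $y\in I(g)\cap\partial\tl$ is an endpoint of a leaf $g'$ with $I(g')\subset I(g)$. So $\xi(y)$ lies in $\Omega_a$ and in the closure of $V(g')\subset V(g)$. Hence
\begin{equation}\label{eq:order}
\xi(g^-)\leq\xi(y)\leq\xi(g^+)\qquad\text{for all }y\in I(g)\cap\partial\tl .
\end{equation}

\emph{Step 3: monotonicity.} Let $y<y'$ be points of $I(g_0)\cap\partial\tl$. We first show that $\xi(y)\leq\xi(y')$. The arcs $I(g)$ that contain both points are nested, and since $\tl$ is closed there is a smallest one, say $I(g)$. If $y$ or $y'$ is an endpoint of $g$, we apply \eqref{eq:order}. Otherwise, by minimality, $g$ is not a limit of leaves on its right. So it bounds a triangle on its right, whose third vertex $v$ satisfies $y<v<y'$. Applying \eqref{eq:order} to the other two sides gives $\xi(y)\leq\xi(v)\leq\xi(y')$.

Every open arc of the circle contains both endpoints of some leaf, because attracting fixed points of elements of $\Gamma$ are dense. So there is a leaf $g$ with $y<g^-<g^+<y'$. Then $\xi(y)\leq\xi(g^-)<\xi(g^+)\leq\xi(y')$, and hence $\xi(y)<\xi(y')$.

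Thus $\xi$ takes increasing tuples in $I(g_0)\cap\partial\tl$ to positive tuples. Every finite subset of $\partial\tl$ lies in $I(g_0)$ for some oriented leaf $g_0$. So $\xi$ is positive on the invariant set $\partial\tl$, and $\rho$ is positive.
\end{proof}

\section{Injectivity properties of cataclysms}

\subsection{Recovering the cycle}

We treat two cases together:
\begin{itemize}
\item[(a)] $\iota$ fixes every root in $\theta$, and \emph{admissible} means $\theta$-Anosov;
\item[(b)] $G$ is split and simple, $\theta=\Delta$, and \emph{admissible} means positive.
\end{itemize}

\begin{lemma}\label{lem:b}
There are an $L$-invariant open set $\mathcal X\subset\F$ and a continuous map $b\colon\mathcal X\to\at$ with $b(lx)=b(x)+\pi(l)$ for all $l\in L$. In case \textup{(a)}, we have $\mathcal X=\Omega_{o^+}\cap\Omega_{o^-}$. In case \textup{(b)}, $\mathcal X$ contains all diamonds with extremities $o^\pm$.
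\end{lemma}

\begin{proof}
In case (a), write $x=uo^-=vo^+$ with $u\in U^+$ and $v\in U^-$. Then $v^{-1}uw\in P_\theta^+$; let $m(x)\in L$ be its Levi component. We have $m(lx)=l\,m(x)\,w^{-1}l^{-1}w$. So $\pi(m(lx))=\pi(m(x))+\pi(l)+\iota\pi(l)$. Since $\iota$ is the identity on $\at$, we can take $b=\frac12\pi\circ m$.

In case (b), let $\mathcal X$ consist of the flags $\exp(X)o^-$, where $X\in\lu^+$ has non-zero component $X_\alpha$ in every simple root line. It contains the diamonds, by Lusztig's description of the positive semigroup as a set of products of elements of the simple root groups (see \cite{GW25}). An element $l\in L$ acts on $\lu_\alpha$ by $\pm e^{\alpha(\pi(l))}$. So we can define $b$ by $\alpha(b)=\log\|X_\alpha\|$.
\end{proof}

\begin{prop}\label{prop:injective}
Let $\rho$ be admissible, in case \textup{(a)} or \textup{(b)}. Then $\eps\in\C_\rho$ is determined by the conjugacy class of $\Lambda^\eps\rho$. If a sequence of conjugates of $\Lambda^{\eps_n}\rho$ converges to an admissible representation, then $\eps_n$ converges in $\C_\rho$.
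\end{prop}

\begin{proof}
Let $R$ and $R'$ be plaques that meet an oriented box in $\tilde S$, with $R$ preceding $R'$. Let $g$ and $g'$ be their sides that face each other. Fix an endpoint $x$ of a side of $R$ that is not an endpoint of $g$, and choose $x'$ for $R'$ in the same way. Define
\[
\sigma_\rho(R,R')=b\bigl(\Phi(g')^{-1}\xi(x')\bigr)-b\bigl(\Phi(g)^{-1}\xi(x)\bigr).
\]
For admissible $\rho$, both arguments of $b$ lie in $\mathcal X$. The value does not change when $\Phi$ is replaced by $\Phi l$, or when $\rho$ is conjugated. It is defined and continuous near each admissible representation, by the last paragraph of the proof of Theorem~\ref{thm:D}.

By \eqref{eq:compare} and Proposition~\ref{prop:cataclysm},
\[
\Phi^\eps(g)^{-1}\xi^\eps(x)=\exp(h(R))\,\Phi(g)^{-1}\xi(x),
\]
and similarly for $R'$. So $\sigma$ is defined for every $\Lambda^\eps\rho$, and
\[
\sigma_{\Lambda^\eps\rho}(R,R')=\sigma_\rho(R,R')+\eps(R,R').
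\]
By additivity, the values $\eps(R,R')$ for such pairs determine $\eps$. Since $\HH$ is finite-dimensional, finitely many of them do. This proves the first statement. In the second, it shows that $\eps_n$ converges in $\HH$, and the limit lies in $\C_\rho$ by Theorem~\ref{thm:A}(3).
\end{proof}

Case (a) proves Theorem~\ref{thm:C}.

\subsection{The positive case}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The polyhedron $\C_\rho$ is connected, and positive representations form a union of components. So (1) follows from Theorem~\ref{thm:A}(1).

By the classification in \cite{GW25}, either $G$ is split and $\theta=\Delta$, or the restricted root system has type $B$, $C$ or $F_4$, in which case $\iota$ is trivial. So Proposition~\ref{prop:injective} applies. A limit of conjugates of the $\Lambda^{\eps_n}\rho$ is positive, and hence admissible. This proves (2).

For (3), suppose that all products \eqref{eq:shear} converge absolutely for some $\eps\notin\C_\rho$. There is $t_0\in(0,1]$ with $t_0\eps\in\partial\C_\rho$. Consider a plaque $R$ that meets a box in a gap with wall point $z$, and put $H_z=\eps(P,R)$. By \eqref{eq:Phi}, the factor of $R$ in \eqref{eq:shear} for the cycle $t\eps$ is
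\[
\Phi(z^-)\,\exp\bigl(\Ad(e^{tH_z})\log u_z\bigr)\,u_z^{-1}\,\Phi(z^-)^{-1},
\]
where $\Phi$ and $u_z$ belong to $\rho$. The map $\Phi$ is bounded and $\sum\|\log u_z\|<\infty$. So absolute convergence at $t=1$ gives $\sum\|\Ad(e^{H_z})\log u_z\|<\infty$. For a Euclidean norm in which the root spaces are orthogonal,
\[
\|\Ad(e^{tH})X\|\leq\|X\|+\|\Ad(e^{H})X\|\qquad(0\leq t\leq1).
\]
Hence the products converge uniformly for $t\in[0,1]$. So $\Lambda^{t\eps}\rho$ converges as $t$ increases to $t_0$, which contradicts (2). The converse is Theorem~\ref{thm:A}(1).
\end{proof}

For split groups, positive representations are the Hitchin representations \cite{FG}. We end by identifying their cataclysm orbits. For $\mathrm{PSL}(n,\R)$, this is contained in \cite{BD}.

\begin{cor}
Let $G$ be split, simple and adjoint, let $\theta=\Delta$, and let $\lambda$ be maximal. Let $\rho$ and $\rho'$ be positive. Then $\rho'$ is conjugate to $\Lambda^\eps\rho$ for some $\eps\in\C_\rho$ if and only if, for every plaque, the two triples of flags at its vertices lie in the same $G$-orbit.
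\end{cor}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:cataclysm}. Conversely, suppose that it holds. An element of $L$ is determined by its action on the simple root lines, so a positive triple has trivial stabilizer. The elements that match the triples are therefore unique. They identify the data $D$ and $D'$ over $S^\circ\setminus\lambda$, together with their flags and diamonds.

In an oriented box, take adapted flat sections $s$ and $s'$ of $D$ and $D'$ that agree on one plaque. On any other plaque they differ by an element of $L$ that preserves a diamond. Such an element acts positively on the simple root lines, so it lies in $\exp\mathfrak a$. Write $s'=s\exp(-h)$. The increments of $h$ do not depend on the choices, and reversing the orientation replaces $h$ by $-\iota h$. So they define a cycle $\eps\in\HH$ with $D'\cong D^\eps$. As $D'$ is contracting, $\eps\in\C_\rho$.
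\end{proof}

\end{document}
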